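# Forward mesons restore the cascade signal of heavy neutral leptons at SHiP

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent study of the present SHiP design found that heavy neutral leptons (HNLs) from kaon decays in the target become subdominant to those from charm once the decay products must reach the detector. That study extrapolated the kaon flux below 0.1 rad, a region containing the whole detector. We compute the flux in this region from forward hadron-production data and reach the opposite conclusion. We derive a lower bound on the HNL spectrum from light mesons and an upper bound on that from charm, both for explicit parametrizations of the production and decay spectra. We then include the detector aperture, the spectrometer magnet and the baseline momentum cut. At an HNL mass of 300 MeV, first-generation kaons alone give about 3.3 times the primary charm signal for electron mixing, and 4.5 times for muon mixing. With perfect acceptance granted to energetic HNLs from charm, the ratios are still 2.6 and 4.0. We estimate an input uncertainty of 30%. The excess survives an HNL energy threshold of 10 GeV. At 100 MeV, pion decays give a similar enhancement.

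## I. Introduction

The thick target of the SHiP experiment produces long-lived particles both in the first proton collision and in the cascade that follows [1, 2, 3]. Cascade particles are numerous but mostly soft, so their decay products often miss the detector.

Climescu, Kyselov and Ovchynnikov [1] quantified this loss for the present design and reached two conclusions. Cascade axion-like particles (ALPs) give at most a moderate enhancement. HNLs from kaons are subdominant after geometric acceptance alone. Gorbunov et al. [2] had found kaons to dominate in an earlier layout, with a looser acceptance requirement.

In this work we revise the HNL conclusion of Ref. [1]. The observable signal comes from rare, energetic kaons emitted at small angles, which the flux used there does not resolve. Their production has been measured at SPS energies, so the signal can be computed without a shower simulation. We also include pions, which Refs. [1, 2] omit. We do not modify the ALP conclusion.

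Sec. II describes the setup, and Sec. III identifies the relevant part of the cascade. Sec. IV discusses earlier estimates. Sec. V derives the flux bounds and the acceptance, and Sec. VI gives the results. We conclude in Sec. VII. All numbers follow from the displayed formulas and short quadratures.

## II. SHiP experiment

We take the layout from Ref. [1]. Protons of energy $E_p=400$ GeV strike a tungsten target about 12 interaction lengths thick. The decay volume spans 33–83 m from the target, a length $L=50$ m. The spectrometer spans 84–95 m, with a $4\times6\ {\rm m}^2$ aperture and a field integral of up to 0.8 Tm. The calorimeters are slightly wider and end at 98.4 m.

### A. Baseline selection criteria

We consider Majorana HNLs $N$ of mass $m$, with one mixing $U^2=|U_e|^2$ or $|U_\mu|^2$. The signal is $N\to\pi^\pm\ell^\mp$. Both daughters must have momentum above 1 GeV and cross the tracker and the calorimeters. The vertex and impact-parameter cuts hold automatically at truth level.

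We require both tracks to stay within $4\times6\ {\rm m}^2$ up to 98.5 m, which is slightly stricter than the real geometry. The magnet gives a kick $\Delta=0.24$ GeV along the 6 m side, applied at a distance $l=9$ m before this plane.

The two kicks are opposite, so the momentum-weighted mean of the two hits lies on the HNL line of flight. An accepted HNL must therefore point into the aperture. For counting HNLs, we replace the aperture by the cone of equal solid angle,

$$\theta<\theta_d=0.028 .\tag{1}$$

The decay volume is narrower than the aperture near its entrance. This removes at most about 4% of either signal and is neglected.

## III. Particles from forward cascades

A meson $h$ of mass $M_h$ and energy $E_h\gg M_h$ decays before interacting with probability [4]

$$P_{\rm dec}\simeq\frac{\mathcal E_h}{E_h},\qquad \mathcal E_h=\frac{M_h\Lambda}{c\tau_h}.\tag{2}$$

We use the pion interaction length in tungsten, $\Lambda=11.3$ cm [5], for both species. This gives $\mathcal E_K=15.1$ MeV and $\mathcal E_\pi=2.03$ MeV. The longer kaon interaction length and any cooling gaps would increase the signal.

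Slow kaons dominate the number of decays, but their HNLs rarely yield two accepted tracks. With the spectrum of Sec. V A, first-generation kaons above 10 GeV give only $1.8\times10^{-4}$ decays per proton. The total number of in-flight decays is 0.36 per proton [2].

This small component matters because ${\rm Br}(K\to eN)=2.2\,U^2$ at $m=300$ MeV. It yields $4\times10^{-4}U^2$ HNLs per proton, as many as all primary charm decays. These HNLs are also more collimated than those from charm.

## IV. Existing studies

### A. HNLs

Ref. [2] simulated a molybdenum–tungsten target with GEANT4, for a decay volume starting at 64 m. It required tracks above 1 GeV to cross the $5\times10\ {\rm m}^2$ end of that volume. It found kaons to be a richer source than charm for masses of 150–500 MeV. Propagation through the magnet to the calorimeters was not included.

Ref. [1] applied that kaon distribution to the present layout, with downstream acceptance. It counts every kaon decaying in flight as a cascade particle, and we follow this convention. Our first-generation kaons are thus a subset of its cascade source.

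Eq. (2) was used for light scalars in Ref. [4]. Kaon parents also enter a recent study of HNLs with a dipole coupling [6].

### B. Limitations of existing estimates

The binning of Ref. [2] does not resolve angles below about 0.1 rad. Ref. [1] therefore holds the kaon density per solid angle constant in that region (see the caption of its Fig. 4).

For a 20 GeV kaon, 0.1 rad corresponds to $p_T=2$ GeV, whereas about three quarters of such kaons lie inside the cone (1). Even spreading all of them evenly over $\theta<0.1$ leaves only $(\theta_d/0.1)^2=7.8\%$ inside. The extrapolation thus removes most of the kaons whose HNLs can be accepted.

## V. Our approach

Let $H(E)$ be the number of HNLs inside the cone (1) per proton, per unit $\ln E$ and per unit $U^2$. For long lifetimes, the semi-analytic event rate [7] reduces to

$$N_{\rm ev}=N_{\rm PoT}\,U^2\,\frac{mL\,{\rm Br}_{\rm sig}}{c\tau_N}\int d\ln E\;\frac{H(E)\,\epsilon(E)}{E},\tag{3}$$

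where $\epsilon$ is the daughter acceptance. The prefactor cancels in the ratio $R=N_{\rm cascade}/N_{\rm primary}$. We work at small angles and large boosts.

### A. Fluxes of SM particles

#### 1. Kaons and pions

We keep only mesons from the first collision. Summed over charges, their spectrum per proton is parametrized as

$$\frac{dN_h}{d\ln E_h\,d^2p_T}=c_h\Big(1-\frac{E_h}{E_p}\Big)^{n_h}\frac{e^{-p_T^2/s_h^2}}{\pi s_h^2}.\tag{4}$$

The parameters $(c_h,n_h,s_h^2)$ are $(0.18,\,5,\,0.22\ {\rm GeV}^2)$ for kaons and $(1.5,\,6,\,0.125\ {\rm GeV}^2)$ for pions. The Appendix compares Eq. (4) with the NA20 and NA56/SPY data [8], scaled to tungsten.

Multiple scattering over one interaction length (32 radiation lengths) adds $0.015\ {\rm GeV}^2$ to $\langle p_T^2\rangle$. To allow also for elastic nuclear scattering, we use $s_K^2=0.24\ {\rm GeV}^2$ and $s_\pi^2=0.145\ {\rm GeV}^2$ below.

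#### 2. Charm

SHiP uses $\sigma_{c\bar c}=18\ \mu$b per nucleon [9]. With linear scaling in $A$ and $\sigma_{p{\rm W}}=1591$ mb [5], this gives $n_c=4.2\times10^{-3}$ primary charm hadrons per proton.

The measured spectrum at 400 GeV is proportional to $(1-|x_F|)^{4.9}e^{-p_T^2/P^2}$, with $P^2=1.0\ {\rm GeV}^2$ [10]. We represent the laboratory energy distribution by

$$p(E_D)=\frac1T\,e^{-(E_D-5\,{\rm GeV})/T},\qquad T=40\ {\rm GeV},\quad E_D>5\ {\rm GeV}.\tag{5}$$

The Appendix checks this form.

The inclusive electronic branching ratios [5], weighted with the fractions of Ref. [9], sum to 0.083. Two-body decays $D_{(s)}\to\ell N$ add at most 0.007 for $m\le400$ MeV. We take $b=0.09$.

We model the rest-frame HNL spectrum by a constant invariant density,

$$E^*\frac{d^3{\rm Br}}{d^3p^*}=U^2\,\frac{b}{2\pi E_0^2}\quad{\rm for}\quad E^*<E_0+\frac{m^2}{2M_D},\tag{6}$$

with $E_0=0.75$ GeV and $M_D=1.87$ GeV. At $m=0$, it integrates to $bU^2$ and has mean energy 0.50 GeV. This equals the mean neutrino energy in $D\to Ke\nu$ with a constant form factor.

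### B. Generating the HNL flux

Let $z$ be the fraction of the parent energy taken by the HNL, and $\mathbf k$ its momentum transverse to the parent. Its momentum transverse to the beam is $z\mathbf p_T+\mathbf k$. It lies inside the cone when

$$|z\mathbf p_T+\mathbf k|<q,\qquad q\equiv\theta_dE .\tag{7}$$

#### 1. Lower bound for light mesons

Define $r=m^2/M_h^2$ and $r_\ell=m_\ell^2/M_h^2$, and let $\lambda=(1-r-r_\ell)^2-4rr_\ell$. The branching ratio of $h\to\ell N$ is $B_hU^2$, with [11]

$$B_h={\rm Br}(h\to\mu\nu)\,\frac{[r+r_\ell-(r-r_\ell)^2]\sqrt\lambda}{r_\mu(1-r_\mu)^2}.\tag{8}$$

The decay is isotropic, so $z$ is uniform between $z_-$ and $z_+$, where

$$z_\pm=\tfrac12\big(1+r-r_\ell\pm\sqrt\lambda\big),\qquad k^2=M_h^2(z_+-z)(z-z_-).\tag{9}$$

Fix $z$, and set $\sigma^2=z^2s_h^2$ and $\eta=k^2/\sigma^2$. By Eq. (4), the variable $t=|z\mathbf p_T+\mathbf k|^2/\sigma^2$ has density

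$$f(t)=e^{-t-\eta}I_0(2\sqrt{\eta t}).$$

The product formula $I_0(2\sqrt x)=\prod_i(1+4x/j_{0,i}^2)$, with $j_{0,i}$ the zeros of $J_0$, shows that $\ln f$ is concave. Let $S(t)=\int_t^\infty f$. Then

$$\frac{S(t)}{f(t)}=\int_0^\infty dv\,\frac{f(t+v)}{f(t)}$$

is non-increasing in $t$. Hence $-S'/S\ge f(0)=e^{-\eta}$, and $S(t)\le\exp(-te^{-\eta})$. The probability of (7) is therefore at least $1-e^{-q^2/w^2}$, with $w^2=\sigma^2e^{\eta}$.

Multiplying Eqs. (2) and (4) at $E_h=E/z$, we obtain

$$H_h(E)\ \ge\ \frac{B_h\mathcal E_hc_h}{E}\left\langle z\Big(1-\frac{E}{zE_p}\Big)_+^{n_h}\Big(1-e^{-q^2/w^2}\Big)\right\rangle_z ,\tag{10}$$

where $(x)_+=\max(x,0)$. Later generations of mesons only add to the left side.

#### 2. Upper bound for charm

We have $d^3p^*/E^*=d\ln z\,d^2k$ and $2M_DE^*=zM_D^2+(k^2+m^2)/z$. The support of Eq. (6) is thus

$$k^2<2M_DE_0z-M_D^2z^2-m^2(1-z).$$

Dropping the last term enlarges this region, so the massless case bounds all masses. With $u=2E_0/(M_Dz)\ge1$, the region becomes the disc

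$$k^2<k_m^2=4E_0^2\Big(\frac1u-\frac1{u^2}\Big).$$

At fixed $z$, we need the overlap

$$O=\frac1\pi\int_{k<k_m}d^2k\ {\rm Prob}\big(|z\mathbf p_T+\mathbf k|<q\big).$$

Clearly $O\le k_m^2$. For a second bound, note that the Gaussian probability of a disc is largest when the disc is centred. The smeared flux density is therefore largest on the beam axis, which gives

$$O\le q^2\big(1-e^{-k_m^2/z^2P^2}\big)=q^2\big(1-e^{-\nu(u-1)}\big),\qquad \nu=\frac{M_D^2}{P^2}=3.5 .$$

At fixed $E$, Eq. (5) gives $p\,dE_D\le e^{1/8}\,y\,e^{-uy}du$, where $y=M_DE/(2E_0T)=E/(32\ {\rm GeV})$. Integrating each bound over $u\ge1$ yields

$$H_D(E)\ \le\ C\,\min\left\{q^2\,\frac{\nu\,e^{-y}}{\nu+y},\ \ 4E_0^2\,y\,\big[{\rm E}_1(y)-{\rm E}_2(y)\big]\right\}.\tag{11}$$

Here ${\rm E}_n(y)=\int_1^\infty e^{-uy}u^{-n}du$, and

$$C=\frac{e^{1/8}\,n_c\,b}{2E_0^2}=3.81\times10^{-4}\ {\rm GeV}^{-2}.$$

### C. Daughter-level acceptance

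Summed over charges, the decay $N\to\pi\ell$ of a Majorana HNL is isotropic. The pion energy fraction $\xi$ and the transverse momentum $k_\pi$ follow Eq. (9), with $(M_h,m)\to(m,m_\pi)$.

Let the decay occur at distance $d$ before the final plane, with azimuth $\phi$. We require each track to end inside the aperture both with and without its magnetic kick. By convexity, the whole bent track is then contained. The ranges of HNL crossing points lost to this requirement have lengths at most

$$D_x=\frac{d\,k_\pi|\cos\phi|}{\xi(1-\xi)E},\qquad D_y=\frac{d\,k_\pi|\sin\phi|+l\Delta}{\xi(1-\xi)E}.\tag{12}$$

For uniform illumination of the aperture, the acceptance is therefore at least

$$\bar\epsilon(E)=\left\langle\Theta\Big(1-\frac{D_x}{4\ {\rm m}}\Big)_+\Big(1-\frac{D_y}{6\ {\rm m}}\Big)_+\right\rangle ,\tag{13}$$

where $\Theta$ imposes the 1 GeV cuts.

We make two approximations in using Eq. (13).

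- We replace $d|\cos\phi|$ and $d|\sin\phi|$ by their mean, 25.8 m. Where neither factor vanishes, this changes only the cross term, by at most 13%.
- We apply the uniform average to HNLs from light mesons. Their flux peaks on the axis, where the acceptance is highest, so this should underestimate their signal.

## VI. Results and discussion

### A. HNL spectra and acceptance

Table I lists the bounds (10) and (11), with the $z$ average evaluated by three-point Gauss quadrature. For kaons and electron mixing, $B_K=1.75$, 2.24 and 1.18 at 200, 300 and 400 MeV. For muon mixing at 300 MeV, $B_K=2.48$. For pions at 100 MeV, $B_\pi=1.16$.

**Table I.** $10^6H(E)$: the upper bound for charm and lower bounds for light mesons. Column labels give the parent, the mixing flavour and $m$ in MeV.

| $E$ [GeV] | charm | $\pi,e$, 100 | $K,e$, 200 | $K,e$, 300 | $K,e$, 400 | $K,\mu$, 300 |
|---|---|---|---|---|---|---|
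| 5 | 6.1 | 102 | 67 | 107 | 54 | 126 |
| 7.1 | 11.3 | 122 | 82 | 132 | 70 | 155 |
| 10 | 20.0 | 129 | 91 | 149 | 84 | 173 |
| 14.1 | 34.1 | 116 | 90 | 147 | 90 | 167 |
| 20 | 54.2 | 85 | 75 | 122 | 81 | 134 |
| 28.3 | 68.8 | 53 | 51 | 84 | 58 | 89 |
| 40 | 45.9 | 29 | 29 | 48 | 35 | 50 |
| 56.6 | 25.3 | 14 | 15 | 24 | 19 | 25 |
| 80 | 11.0 | 5.7 | 6.2 | 10.4 | 8.5 | 10.1 |

At 300 MeV and electron mixing, the kaon flux exceeds the charm flux by a factor of 7 at 10 GeV and by a factor of 2 at 20 GeV. The two are comparable at higher energies.

Table II gives the acceptance, with the $\xi$ average evaluated by the six-point midpoint rule.

**Table II.** The acceptance $\bar\epsilon(E)$.

| $E$ [GeV] | 5 | 7.1 | 10 | 14.1 | 20 | 28.3 | 40 | 56.6 | 80 |
|---|---|---|---|---|---|---|---|---|---|
| $\pi e$, 200 | 0.24 | 0.34 | 0.49 | 0.58 | 0.65 | 0.78 | 0.84 | 0.89 | 0.92 |
| $\pi e$, 300 | 0.09 | 0.23 | 0.36 | 0.48 | 0.63 | 0.72 | 0.80 | 0.86 | 0.90 |
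| $\pi e$, 400 | 0.00 | 0.09 | 0.23 | 0.38 | 0.52 | 0.64 | 0.74 | 0.81 | 0.86 |
| $\pi\mu$, 300 | 0.24 | 0.42 | 0.56 | 0.68 | 0.77 | 0.83 | 0.88 | 0.91 | 0.94 |

### B. Event-rate impact in the nominal SHiP setup

On this grid, the integral in Eq. (3) is $\tfrac12\ln2\times10^{-6}\,\Sigma\ {\rm GeV}^{-1}$, where $\Sigma=\sum_j10^6H_j\bar\epsilon_j/(E_j/{\rm GeV})$. Nodes above 80 GeV add 0.03 to the charm sum and are dropped for mesons. We omit energies below 5 GeV, where the flux ratio is largest.

We compute two ratios. The first, $R=\Sigma_K/\Sigma_D$, uses the same acceptance for both sources. The second, $R_-=\Sigma_K/\Sigma_D^+$, sets the charm acceptance to one at all nodes from 20 GeV upward.

The ratio $R_-$ is protected against the pessimism of Eq. (13). Below 20 GeV, the charm bound treats the flux as uniform at its on-axis value, so the uniform average is appropriate. At these nodes $H_K>R_-H_D$, so raising the common acceptance can only raise the ratio. At the other nodes, charm already has the largest possible acceptance.

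**Table III.** Cascade-to-primary ratios after the baseline selection.

| Channel, $m$ [MeV] | $\Sigma_K$ | $\Sigma_D$ | $\Sigma_D^+$ | $R$ | $R_-$ |
|---|---|---|---|---|---|
| $\pi e$, 200 | 20.1 | 8.4 | 10.1 | **2.4** | 2.0 |
| $\pi e$, 300 | 24.0 | 7.3 | 9.3 | **3.3** | 2.6 |
| $\pi e$, 400 | 9.7 | 5.8 | 8.4 | **1.7** | 1.1 |
| $\pi\mu$, 300 | 42.4 | 9.4 | 10.6 | **4.5** | 4.0 |

Table III is our main result. Ref. [1] finds a ratio below one already before the momentum cut. We find a ratio above one after it, from the first generation of kaons alone.

**Origin of the difference.** To imitate the extrapolation of Sec. IV B, we replace the last factor in Eq. (10) by 0.078. At 300 MeV, $\Sigma_K$ falls from 24.0 to 4.6, and $R$ falls from 3.3 to 0.6. The extrapolation is thus enough to turn dominance into subdominance. We have not examined the flux tables of Ref. [1], so other differences may also contribute.

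**Uncertainties.** The bounds (10) and (11) hold for the inputs (4)–(6), which are parametrizations. We assign 10% to the kaon data, 15% to their nuclear scaling, 20% to the charm cross section and 10% to the charm spectra. In quadrature, these give about 30%. Kaon dominance is well outside this uncertainty at 200–300 MeV and is marginal at 400 MeV.

**Secondary charm.** Cascade collisions multiply the number of charm hadrons by 2.3 [9]. Suppose we add them to the denominator, with the primary yield per hadron, and still add no secondary kaons. At 300 MeV, $R$ is then 1.4 for electron mixing and 2.0 for muon mixing. At 200 and 400 MeV it becomes 1.0 and 0.7.

**Sensitivity.** Since $N_{\rm ev}\propto U^4$, kaons improve the reach in $U^2$ by $\sqrt{1+R}$ relative to primary charm. At 300 MeV this factor is 2.1 for electron mixing and 2.3 for muon mixing.

For electron mixing at this mass, $c\tau_N/{\rm Br}(\pi e)=0.137\ {\rm m}/U^2$ [11]. With $6\times10^{20}$ protons, Eq. (3) gives about $5\times10^{17}U^4$ events from kaons. Requiring 2.3 events corresponds to $U^2\simeq2\times10^{-9}$, assuming no background and perfect reconstruction. This does not surpass the NA62 limit, which is near $10^{-9}$ [12].

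### C. Sensitivity to the event-selection criteria

Soft tracks may be reconstructed less efficiently than assumed above. To test this, Table IV gives the ratio for a sharp threshold $E>E_{\rm th}$ on HNLs inside the cone. It follows from Table I by the trapezoidal rule and does not refer to a particular decay channel.

**Table IV.** The ratio for an HNL energy threshold.

| $E_{\rm th}$ [GeV] | $\pi,e$, 100 | $K,e$, 200 | $K,e$, 300 | $K,e$, 400 | $K,\mu$, 300 |
|---|---|---|---|---|---|
| 5 | 4.1 | 3.0 | 4.8 | 2.8 | 5.6 |
| 10 | 2.1 | 1.7 | 2.8 | 1.7 | 3.1 |
| 20 | 0.9 | 0.9 | 1.4 | 1.0 | 1.5 |

Any efficiency that increases with energy is a positive mixture of thresholds. Its ratio is therefore a weighted average of threshold ratios.

For an arbitrary efficiency $\epsilon(E)$, the ratio is at least the minimum of $H_h/H_D$. At 300 MeV, this minimum exceeds 0.9 over the tabulated range. No energy-dependent reconstruction loss in that range can make the kaon signal small compared with the primary one.

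The first column shows that pions dominate in the same way at 100 MeV. We have not computed the three-body acceptance needed for a baseline ratio at that mass.

## VII. Conclusions

The observable kaon-induced HNL signal at SHiP comes from energetic mesons emitted within a few tens of milliradians. We computed their contribution from production data for the present tungsten target and detector layout.

After daughter acceptance and the baseline momentum cut, first-generation kaons exceed primary charm by factors of about 2.4–4.5 at masses of 200–300 MeV. This reverses the HNL conclusion of Ref. [1]. It shows that the dominance found for the earlier layout [2] persists in the present one, without relying on soft events. Pions extend the effect below the pion mass.

A target simulation with milliradian binning would determine the additional contribution of later generations. Backgrounds and detector-level reconstruction remain to be studied.

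## Appendix: Comparison with hadron-production data

Ref. [8] tabulates invariant $p$–Be cross sections and gives the nuclear scaling $A^\alpha$, with

$$\alpha=(0.74-0.55x_F+0.26x_F^2)\,(0.98+0.21\,p_T^2/{\rm GeV}^2).$$

We set $x_F=x\equiv E_h/E_{\rm beam}$, multiply by $20.4^\alpha$ and divide by $\sigma_{p{\rm W}}$. This last cross section cancels in $R$. The table compares the resulting $E\,d^3N/dp^3$, in ${\rm GeV}^{-2}$, with Eq. (4).

| Meson | $x$ | $p_T$ [GeV] | $p$–Be data [mb/GeV²] | Scaled to W | Eq. (4) |
|---|---|---|---|---|---|
| $K^\pm$ | 0.015 | 0 | 56.5 | 0.309 | 0.241 |
| $K^\pm$ | 0.033 | 0 | 48.5 | 0.258 | 0.220 |
| $K^\pm$ | 0.033 | 0.225 | 35.2 | 0.191 | 0.175 |
| $K^\pm$ | 0.090 | 0 | 29.9 | 0.145 | 0.163 |
| $K^\pm$ | 0.090 | 0.225 | 24.3 | 0.121 | 0.129 |
| $K^\pm$ | 0.090 | 0.450 | 12.3 | 0.065 | 0.065 |
| $\pi^\pm$ | 0.033 | 0 | 637 | 3.38 | 3.12 |
| $\pi^\pm$ | 0.033 | 0.225 | 442 | 2.40 | 2.08 |

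Above about 40 GeV, nearly all mesons lie inside the cone, so only the $p_T$-integrated yield matters. We integrate the fits of Ref. [8] at fixed $x_R$, with $\alpha$ taken at $p_T=0.3$ GeV.

- For kaons at $x=0.1$, 0.2 and 0.4, the fit gives $dN/d\ln E=0.110$, 0.056 and 0.016. Eq. (4) gives 0.106, 0.059 and 0.014.
- For pions at $x=0.125$ and 0.25, the fit gives 0.73 and 0.31. Eq. (4) gives 0.67 and 0.27.

For charm, $x_F=x-m_T^2/(sx)$, with $m_T=2.12$ GeV and $\sqrt s=27.4$ GeV. The measured $x_F$ distribution puts fractions 0.88, 0.67, 0.39, 0.17 and 0.03 of the hadrons above 10, 20, 40, 80 and 160 GeV. Eq. (5) gives 0.88, 0.69, 0.42, 0.15 and 0.02.

## References

[1] M. Climescu, Y. Kyselov and M. Ovchynnikov, *Detector performance at SHiP for cascade-produced long-lived particles*, arXiv:2606.07743.

[2] D. Gorbunov, I. Krasnov, Y. Kudenko and S. Suvorov, *Heavy Neutral Leptons from kaon decays in the SHiP experiment*, arXiv:2004.07974.

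[3] S. Patrone, N. Blinov and R. Plestid, *Long-lived axion-like particles from electromagnetic cascades*, arXiv:2509.14310.

[4] M. W. Winkler, *Decay and detection of a light scalar boson mixing with the Higgs*, arXiv:1809.01876.

[5] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024), and its tables of atomic and nuclear properties of materials.

[6] E. Bertuzzo, M. Frigerio and S. Urrea, *Light on GeV-scale seesaw*, arXiv:2611.30780.

[7] M. Ovchynnikov, J.-L. Tastet, O. Mikulenko and K. Bondarenko, Phys. Rev. D **108**, 075028 (2023).

[8] M. Bonesini, A. Marchionni, F. Pietropaolo and T. Tabarelli de Fatis, *On particle production for high energy neutrino beams*, arXiv:hep-ph/0101163, Tables 1–2 and Eqs. (3)–(5), (9) and (10).

[9] SHiP Collaboration, JHEP **04** (2019) 077, arXiv:1811.00930, Tables 1–2.

[10] M. Aguilar-Benitez et al. (LEBC-EHS), Phys. Lett. B **201**, 176 (1988).

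[11] K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, JHEP **11** (2018) 032.

[12] NA62 Collaboration, Phys. Lett. B **807**, 135599 (2020).
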